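\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\par\vskip 0.1in\noindent{\bf #1: }}
\newcommand{\done}{\hfill$\Box$\par\vskip 0.1in}

\begin{document}
\begin{center}
{\LARGE Cayley transforms and twisted orbifold cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Vafa and Witten twisted the orbifold cohomology of a global quotient $Y/G$ by a class in $H^2(G,U(1))$, called a discrete torsion. Ruan \cite{R} extended this twisting to all orbifolds by means of flat line bundles on the sectors, which he named inner local systems. His main result \cite[Theorems 4.3 and 2.9]{R} is the following. {\em A global discrete torsion on an orbifold $X$ induces an inner local system $L$. If $X$ is closed and almost complex, the twisted orbifold cup product makes $H^*_{orb}(X,L)$ a graded associative ring, with the properties listed in Theorem 2.8 below.} The purpose of this paper is to give a simpler proof.

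Almost all the difficulty lies in the second assertion, for which \cite{R} refers to the proof of Chen and Ruan \cite{CR}. One needs two facts about the obstruction bundle $E$: a formula for its rank, which gives the grading, and an isomorphism of bundles, which gives associativity. Chen and Ruan obtain them from index theory and gluing. Fantechi and G\"ottsche \cite{FG} use Riemann--Roch and degeneration to nodal curves. The shortest argument known to us is Hepworth's \cite{H}; see also \cite{CH,JKK,HW}. It takes the rank formula as given, applies it to every irreducible representation, and recovers $E$ from the isotypic decomposition of $TX$. It therefore rests on the index theorem, Riemann--Roch or the Eichler trace formula. Edidin, Jarvis and Kimura \cite{EJK} define the product without curves, but they quote an eigenvalue inequality of Falbel and Wentworth \cite{FW}, and they need the character formula of \cite{JKK} to compare their product with the original one. Hepworth asked for an elementary proof of that inequality and an elementary description of $E$ \cite[Question 8]{H}.

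Our proof supplies both. At a point with local symmetries $g$ and $h$, the fibre of $E$ is the positive part of the Hermitian form
$$ i\,\frac{1+g}{1-g}+i\,\frac{1+h}{1-h}\qquad\mbox{on}\qquad (1-g)TX\cap(1-h)TX. $$
The isomorphism needed for associativity comes from one cyclically symmetric form attached to three elements. The rank formula, which was the input of the earlier short proofs, then follows by averaging. We use no index theorem, Riemann--Roch or trace formula, no gluing or degeneration, and no $K$-theory or isotypic decomposition. A Riemann surface enters only because $E$ is defined by one, and the comparison uses Stokes' theorem and the splitting $H^1=H^{1,0}\oplus H^{0,1}$.

The form itself is not new. It is the unitary version, as in Gambaudo--Ghys \cite{GG}, of the form by which Meyer \cite{M} computed signatures over a pair of pants. Numerical counterparts of Lemmas 2.3 and 2.4 are classical in the theory of signatures \cite{W,M,A}; see also \cite{KPW}. Sums of Cayley transforms occur in a product formula for the Conley--Zehnder index \cite{GGP}. What appears to be new is the use of this form to describe the obstruction bundle and to prove the ring axioms. For the first assertion of Ruan's result we claim no new idea. We use conjugation in a central extension, as in Tu--Xu \cite{TX} (see also \cite{LU,PRY}), in a form that needs no gerbes or connections.

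One convention must be made explicit. The compatibility conditions in \cite[Definition 2.1]{R} are written as equalities of line bundles. The product depends on the identifications chosen, so we regard them as part of the data and require them to be associative, as Pan, Ruan and Yin later did \cite[Definition 3.1]{PRY}. Supercommutativity also needs a symmetry condition. Both conditions hold for every global discrete torsion and for all the examples of \cite{R}. Example 5.3 shows that the ring theorem is false without such conditions. We do not discuss the Dolbeault variant of the theory.

The ring is constructed in section 2. Section 3 recalls discrete torsion, and section 4 derives its inner local system. Section 5 contains examples, on which the proof does not depend.

\section{Local systems and the twisted cup product}

\subsection{Review of sectors and the obstruction bundle}

Let $X$ be an orbifold. Its local groups $G_x$ need not act effectively. Let $X_r$ be the orbifold of tuples $(x,g_1,\dots,g_r)$ with $g_j\in G_x$. Over a chart $U/G$ it is
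$$\Big(\bigsqcup_{(g_1,\dots,g_r)\in G^r} U^{g_1,\dots,g_r}\Big)\Big/G,$$
where superscripts denote common fixed points and $G$ acts on tuples by conjugation. The components of $X_1$ are the sectors, and the locus $g=1$ is the nontwisted sector $X$. Put $I(x,g)=(x,g^{-1})$. Let $e_1,e_2,\mu:X_2\to X_1$ send $(x,g,h)$ to $(x,g)$, $(x,h)$ and $(x,gh)$.

Suppose now that $X$ is closed and almost complex, and choose a Hermitian metric. Each $X_r$ is then closed and almost complex, hence oriented. Write $V$ for the pull-back of $TX$ to $X_r$, or for one of its fibres. If $g$ has eigenvalues $e^{2\pi i a_j}$ on $V$, with $0\le a_j<1$, its degree shifting number is $\iota(g)=\sum a_j$.

Given $(x,g,h)\in X_2$, let $H=\la g,h\ra$. Let $\Sigma\to{\bf P}^1$ be the Galois cover with group $H$ and monodromies $g,h,(gh)^{-1}$ around three points. Thus $g$ and $h$ act as the smallest counterclockwise rotations about suitable points of $\Sigma$ over the first two. The obstruction bundle $E\to X_2$ of \cite{CR} is defined by
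\begin{equation}\label{E}
E_{g,h}=(H^{0,1}(\Sigma)\otimes V)^H .
\end{equation}

In charts, the maps $e_1,e_2,\mu$ are inclusions of finitely many fixed submanifolds, which we call sheets. For such a map $f:A\to B$ and any flat coefficients on $B$, Poincar\'e duality defines $f_*$ by $\int_B f_*a\wedge b=\int_A a\wedge f^*b$, with orbifold integration. It is functorial and satisfies the projection formula. We also need the standard clean intersection formula (see \cite{Q,ARZ}), whose proof we recall.

\head{Lemma 2.1}{\it Let $f:A\to B$ and $f':A'\to B$ be two of the maps $e_1,e_2,\mu$. Let $p,p'$ be the projections of $D=A\times_BA'$ to $A,A'$, and let $F=TB/(TA+TA')$ over $D$. Then
$$f'^*f_*a=p'_*(p^*a\wedge e(F)).$$}

\head{Proof}In a chart, $D$ is the disjoint union of the intersections of a sheet of $A$ with a sheet of $A'$. These are clean, since a finite group action is locally linear. So the normal bundles $N$ of $f$ and $N'$ of $p'$ satisfy $p^*N\cong N'\oplus F$.

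Let $\tau_N$ be a Thom form of small support. The class $f_*a$ is represented by $a\wedge\tau_N$, carried to $B$ by the exponential map and summed over the sheets. Hence $f'^*f_*a$ is $p'_*$ of the fibre integral of $\varphi^*(a\wedge\tau_N)$, where $\varphi$ is $f'$ written in exponential coordinates, as a map from a small disc bundle in $N'$ to $N$. The preimage of the zero section under $\varphi$ is the zero section. This remains true along the homotopy $t^{-1}\varphi(tv)$, which ends at the linear inclusion $N'\to N$. That inclusion pulls the Thom class of $N$ back to $\tau_{N'}\wedge e(F)$.\done

\subsection{Cayley transforms and the obstruction bundle}

Let a finite group act unitarily on a vector space $V$, with inner product linear in the first variable. Put $N_g=(1-g)V=(V^g)^\perp$. The Cayley transform $C_g=(1+g)(1-g)^{-1}$ is a skew-Hermitian operator on $N_g$, and
\begin{equation}\label{C}
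\la C_g(1-g)v,x\ra=\la(1+g)v,x\ra\qquad(v\in V,\ x\in N_g).
\end{equation}
The positive part of a Hermitian form on an inner product space means the sum of its positive eigenspaces. Its dimension is the largest dimension of a subspace on which the form is positive definite.

\head{Definition 2.2}{\it Let $P_{g,h}$ be the positive part of the Hermitian form
$$q_{g,h}(x,x')=i\la C_gx+C_hx,\,x'\ra\qquad\mbox{on }N_g\cap N_h.$$}

Since $N_1=0$ and $C_{g^{-1}}=-C_g$, we have
\begin{equation}\label{easy}
P_{g,h}=P_{h,g},\qquad P_{g,1}=P_{g,g^{-1}}=0 .
\end{equation}
We call a map natural if it commutes with unitary isomorphisms that match the given group elements. The next lemma is the main step.

\head{Lemma 2.3}{\it Put $F=V^{gh}/(V^{g,h}+V^{gh,k})$ and $F'=V^{hk}/(V^{h,k}+V^{g,hk})$. There is a natural isomorphism
$$P_{g,h}\oplus P_{gh,k}\oplus F\;\cong\;P_{h,k}\oplus P_{g,hk}\oplus F'.$$}

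\head{Proof}On $K=\{\xi=(x,y,z)\in N_g\oplus N_h\oplus N_k : x+y+z=0\}$ consider the Hermitian form
$$Q(\xi,\xi')=i\big(\la C_gx,x'\ra+\la C_hy,y'\ra+\la C_kz,z'\ra+\la y,x'\ra-\la x,y'\ra\big).$$
On $K$ we have $\la y,x'\ra-\la x,y'\ra=\la z,y'\ra-\la y,z'\ra$. So $(K,Q)$ is unchanged when $(g,h,k)$ is replaced by $(h,k,g)$ and the coordinates are permuted accordingly. By (\ref{easy}), this replacement turns the left side of the lemma into the right side. It therefore suffices to identify the left side with the positive part $K_+$ of $Q$.

For $v\in V$ with $z=(gh-1)v\in N_k$, put $j(v)=((1-g)hv,\,(1-h)v,\,z)\in K$. By (\ref{C}), the vectors paired with $x'$ and with $y'$ in $Q(j(v),\xi')$ both reduce to $(1+gh)v$. Hence
\begin{equation}\label{key}
Q(j(v),\xi')=i\la C_kz-(1+gh)v,\;z'\ra .
\end{equation}

Let $W=\{\xi\in K: z\in N_{gh}\}$. Each element of $W$ is uniquely $(x,-x,0)+j(v)$ with $x\in N_g\cap N_h$ and $v\in N_{gh}$, and here $z=(gh-1)v$ ranges over $N_{gh}\cap N_k$. By (\ref{key}), the restriction of $Q$ to $W$ is the orthogonal sum of $q_{g,h}$ in the variable $x$ and $q_{gh,k}$ in the variable $z$.

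Realize $F$ as the orthogonal complement of $V^{g,h}+V^{gh,k}$ in $V^{gh}$. The third coordinates of elements of $K$ fill the space $(N_g+N_h)\cap N_k=(V^{g,h}+V^k)^\perp$. The vectors of $V^{gh}$ orthogonal to this space form exactly $V^{g,h}+V^{gh,k}$. It follows that $W=\{\xi\in K:z\perp F\}$. So $W$ has codimension at most $\dim F$, and
\begin{equation}\label{bound}
\dim K_+\le\dim P_{g,h}+\dim P_{gh,k}+\dim F .
\end{equation}
Moreover, for $f\in F$ formula (\ref{key}) reads $Q(j(f),\xi')=-2i\la f,z'\ra$. Thus $j(f)$, which lies in $W$, is $Q$-orthogonal to $W$, and it is $Q$-orthogonal to all of $K$ only if $f=0$.

Now send $(x,z,f)\in P_{g,h}\oplus P_{gh,k}\oplus F$ to the orthogonal projection on $K_+$ of
$$\xi=(x,-x,0)+j(v)+j(f),\qquad v\in N_{gh},\quad (gh-1)v=z .$$
We have $Q(\xi,\xi)=q_{g,h}(x,x)+q_{gh,k}(z,z)\ge0$. If the projection vanishes, $\xi$ lies in the sum of the nonpositive eigenspaces of $Q$. This forces $x=z=0$ and puts $\xi=j(f)$ in the kernel of $Q$, so $f=0$. Our map is therefore injective, and it is bijective by (\ref{bound}).\done

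\head{Lemma 2.4}{\it $\dim P_{g,h}+\dim V^{gh}-\dim V^{g,h}=\iota(g)+\iota(h)-\iota(gh)$.}

\head{Proof}Let $d(g,h)$ be the left side minus the right side. Suppose first that $g$ and $h$ commute. After diagonalizing we may take $V=\C$, $g=e^{2\pi ia}$ and $h=e^{2\pi ib}$, with $0\le a,b<1$. If $ab=0$, both sides vanish. Otherwise $q_{g,h}=-\cot\pi a-\cot\pi b$, which is positive exactly when $a+b>1$. Both sides are then $1$ if $a+b\ge1$ and $0$ if not. So $d(g,h)=0$.

In general, $\dim F=\dim V^{gh}-\dim V^{g,h}-\dim V^{gh,k}+\dim V^{g,h,k}$, and similarly for $F'$. Taking dimensions in Lemma 2.3 gives
$$d(g,h)+d(gh,k)=d(h,k)+d(g,hk).$$
Average over $k$, and let $m(g)$ be the mean of $d(g,k)$. We obtain $d(g,h)=m(g)+m(h)-m(gh)$. By the commuting case, $m$ is a homomorphism to $\R$ on every cyclic subgroup. These subgroups are finite, so $m=0$ and $d=0$.\done

\head{Lemma 2.5}{\it There is a natural isomorphism $P_{g,h}\cong E_{g,h}$.}

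\head{Proof}Draw a circle in ${\bf P}^1$ through the third branch point, separating the other two. Its preimage cuts $\Sigma$ into polygons, and $H$ permutes the edges simply transitively. Some edge $\epsilon$ lies between polygons $D_1,D_2$ with stabilizers $\la g\ra,\la h\ra$, where $g$ and $h$ turn their polygons counterclockwise by one edge. Orient $\epsilon$ as part of $\partial D_1$. An equivariant $V$-valued cellular $1$-cochain is given by its value $x$ on $\epsilon$. It is closed exactly when the sums of $x$ over $\la g\ra$ and over $\la h\ra$ vanish, that is, when $x\in N_g\cap N_h$. This gives a surjection
\begin{equation}\label{onto}
N_g\cap N_h\longrightarrow(H^1(\Sigma,\C)\otimes V)^H=(H^{1,0}(\Sigma)\otimes V)^H\oplus E_{g,h}.
\end{equation}

Represent two such cocycles by closed equivariant $V$-valued forms $\omega,\omega'$ with integrals $x,x'$ over $\epsilon$. On the discs $D_1,D_2$ choose primitives $f_1,f_2$ of $\omega$, made equivariant under $g,h$ respectively by averaging. At the initial and final points of $\epsilon$, the values of $f_1$ have the form $u,gu$, and those of $f_2$ have the form $hw,w$. So $x=(g-1)u=(1-h)w$. Along $\epsilon$ the difference $f_1-f_2$ is constant, hence equal to $\frac12((1+g)u-(1+h)w)$. Apply Stokes' theorem to all the polygons. Each of the $|H|$ edges makes the same contribution, and (\ref{C}) gives
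$$-i\int_\Sigma\la\omega\wedge\omega'\ra=-i|H|\,\la f_1-f_2,\,x'\ra=\frac{|H|}{2}\,q_{g,h}(x,x').$$
The form on the left is negative definite on the first summand in (\ref{onto}) and positive definite on the second. Hence $P_{g,h}$ projects injectively to $E_{g,h}$. Since (\ref{onto}) is surjective, the two spaces have the same dimension.\done

These constructions apply fibrewise over $X_2$ and $X_3$. Indeed, parallel transport for a unitary connection on $TX$ commutes with the elements $g_j$, so in charts $(V,g_1,\dots,g_r)$ is locally constant. By naturality, $P$ is an orbifold bundle isomorphic to $E$, and Lemma 2.3 is an isomorphism of bundles over $X_3$.

\subsection{Inner local systems and the twisted cohomology ring}

\head{Definition 2.6}{\it An inner local system on an arbitrary orbifold $X$ is a flat complex line bundle $L\to X_1$, with fibres written $L_g$, together with a flat isomorphism
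$$L_g\otimes L_h\to L_{gh},\qquad u\otimes v\mapsto uv,$$
over $X_2$ which is associative over $X_3$. It is symmetric if $uv=(g\cdot v)u$ whenever $u\in L_g$ and $v\in L_h$ are fixed by the centre of $\la g,h\ra$. Here $g\cdot v\in L_{ghg^{-1}}$ is given by the action of the local group.}
\vskip 0.1in

The unique nonzero idempotent of $L_1$ is a flat section. It is a two-sided unit, since multiplication by it is both invertible and idempotent. Multiplication therefore gives flat trivializations
\begin{equation}\label{ruan}
L_1=\C,\qquad L_g\otimes L_{g^{-1}}=\C,\qquad L_g\otimes L_h\otimes L_{(gh)^{-1}}=\C .
\end{equation}
These are the three conditions of \cite[Definition 2.1]{R}. On a complex orbifold $L$ is holomorphic, being flat.

\head{Definition 2.7}{\it For $X$ closed and almost complex, $H^*_{orb}(X,L)$ is $H^*(X_1,L)$ with degrees raised by $2\iota$. Its pairing and product are determined by
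$$\la a,b\ra_{orb}=\int_{X_1}a\wedge I^*b,\qquad
\la a\cup b,c\ra_{orb}=\int_{X_2}e_1^*a\wedge e_2^*b\wedge(I\mu)^*c\wedge e(E).$$}

This is the definition of \cite{R}. The pairing is nondegenerate by (\ref{ruan}) and Poincar\'e duality on $X_1$. By Lemma 2.5,
\begin{equation}\label{prod}
a\cup b=\mu_*\big(e_1^*a\wedge e_2^*b\wedge e(P)\big).
\end{equation}

\head{Theorem 2.8}{\it Let $L$ be an inner local system on a closed almost complex orbifold $(X,J)$. The product maps $H^p_{orb}(X,L)\times H^q_{orb}(X,L)$ to $H^{p+q}_{orb}(X,L)$, and the following hold.
\begin{enumerate}
\item The class $1$ of the nontwisted sector is a unit.
\item $\int_Xa\cup b=\la a,b\ra_{orb}$, where $\int_X$ integrates the nontwisted component.
\item The product does not change when $J$ is deformed.
\item If $L$ is symmetric and all degree shifting numbers are integers, then the grading is integral and $a\cup b=(-1)^{\deg a\deg b}\,b\cup a$.
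\item On $H^*(X,\C)$ the product is the ordinary cup product.
\item The product is associative.
\end{enumerate}}

\head{Proof}In (\ref{prod}), $e(P)$ and $\mu_*$ together raise the ordinary degree by $2(\dim P_{g,h}+\dim V^{gh}-\dim V^{g,h})$. By Lemma 2.4 the shifted degrees add.

Each of the loci $g=1$, $h=1$ and $gh=1$ in $X_2$ is a copy of $X_1$, on which $P=0$ by (\ref{easy}). On the first two $\mu$ is the identity, which gives (1) and (5). On the third $e_1$ is the identity and $e_2=I$, which gives (2).

Along a path of almost complex structures and Hermitian metrics, the orientations and degree shifting numbers are constant, and $P$ forms a bundle over $X_2\times[0,1]$. This gives (3).

For (4), use the automorphism $\beta(x,g,h)=(x,ghg^{-1},g)$ of $X_2$. It satisfies $\mu\beta=\mu$. Also $\beta^*P\cong P$, since $g$ carries $P_{g,h}=P_{h,g}$ to $P_{ghg^{-1},g}$. Represent $a,b$ by invariant forms, and write $a_g,b_h$ for their components restricted to $U^{g,h}$. The group $\la g,h\ra$ fixes $U^{g,h}$ pointwise. By invariance, its centre fixes the values of $a_g$ and $b_h$, and $b_{ghg^{-1}}=g\cdot b_h$ on $U^{g,h}$. Symmetry of $L$ now gives
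$$\beta^*(e_1^*b\wedge e_2^*a)=(g\cdot b_h)\wedge a_g=(-1)^{\deg a\deg b}\,a_g\wedge b_h,$$
because shifted and ordinary degrees have the same parity. Multiply by $e(P)$ and apply $\mu_*$.

For (6), the maps sending $(x,g,h,k)$ to $(x,g,h)$ and to $(x,gh,k)$ identify $X_3$ with the fibre product of $\mu$ and $e_1$. The bundle $F$ of Lemma 2.1 is then the $F$ of Lemma 2.3. Let $\nu(x,g,h,k)=(x,ghk)$, and let $a_g,b_h,c_k$ denote the pull-backs of $a,b,c$ to $X_3$. Lemma 2.1 and the projection formula give
$$(a\cup b)\cup c=\nu_*\big((a_g\wedge b_h)\wedge c_k\wedge e(P_{g,h}\oplus P_{gh,k}\oplus F)\big).$$
Likewise $X_3$ is the fibre product of $\mu$ and $e_2$, and
$$a\cup(b\cup c)=\nu_*\big(a_g\wedge(b_h\wedge c_k)\wedge e(P_{h,k}\oplus P_{g,hk}\oplus F')\big).$$
These agree by Lemma 2.3 and the associativity of $L$.\done

\section{Orbifold coverings and discrete torsion}

We recall the definitions of \cite{R}. Let $X$ be any orbifold. For each connected component $S$ of its singular locus, fix a small connected open neighbourhood $U(S)$.

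\head{Definition 3.1}{\it A global discrete torsion $\alpha$ consists of one class $\alpha_S\in H^2(\pi_1^{orb}(U(S)),U(1))$ for each $S$.}
\vskip 0.1in

Fix $S$, put $G=\pi_1^{orb}(U(S))$, and write $\alpha$ for a normalized cocycle representing $\alpha_S$. Let $Y\to U(S)$ be the orbifold universal cover, so that $U(S)=Y/G$. The lifts $y$ to $Y$ of a small chart centred at $x$ are permuted simply transitively by $G$. The equation $y\circ g=\phi_y(g)\circ y$ therefore defines a homomorphism $\phi_y:G_x\to G$, not necessarily injective, and
\begin{equation}\label{phi}
\phi_{ty}(g)=t\,\phi_y(g)\,t^{-1}\qquad(t\in G).
\end{equation}
Let $Y_s$ be the fixed locus of $s\in G$, consisting of the pairs $(y,g)$ with $\phi_y(g)=s$. The sectors of $U(S)$ are the components of the orbifolds $Y_s/C(s)$, where $s$ runs over representatives of the conjugacy classes and $C(s)$ is the centralizer.

\head{Definition 3.2}{\it The bundle $L_\alpha\to X_1$ is trivial on the nontwisted sector. On a twisted sector contained in $Y_s/C(s)$ it is $(Y_s\times\C)/C(s)$, where $t\in C(s)$ acts on $\C$ by $\alpha(s,t)\alpha(t,s)^{-1}$.}
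\vskip 0.1in

The next proof also shows that this is an action, and that the bundle does not depend on the choices.

\section{The local system of a discrete torsion}

\head{Theorem 4.1}{\it For every orbifold $X$ and every global discrete torsion $\alpha$, the bundle $L_\alpha$ is a symmetric inner local system.}

\head{Proof}Over $U(S)$, let $A$ be the twisted group algebra with basis $u_s$, $s\in G$, and product $u_su_t=\alpha(s,t)^{-1}u_{st}$. It is associative because $\alpha$ is a cocycle, and changing $\alpha$ by a coboundary only rescales the basis. The group $G$ acts on $A$ by the automorphisms $a\mapsto u_tau_t^{-1}$. So ${\cal A}=(Y\times A)/G$ is a flat bundle of algebras on $U(S)$.

A lift $y$ identifies the fibre ${\cal A}_x$ with $A$. For $g\in G_x$ define
$$L_g=\C\,u_{\phi_y(g)}\subset{\cal A}_x .$$
This line is locally constant, and by (\ref{phi}) it does not depend on $y$. Multiplication in ${\cal A}$ gives flat associative isomorphisms $L_g\otimes L_h\to L_{gh}$. The element $g$ acts on ${\cal A}_x$ as conjugation by any nonzero $u\in L_g$, so $uv=(g\cdot v)u$. For $t\in C(s)$ we have $u_tu_su_t^{-1}=\alpha(s,t)\alpha(t,s)^{-1}u_s$, so this is the bundle of Definition 3.2.

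Finally, $L_1=\C\cdot1$ for every $S$, and each component of $X_r$ on which some $g_j\ne1$ lies over a single $S$. The constructions for the various $S$ therefore combine to give $L_\alpha$ on $X$.\done

\head{Corollary 4.2}{\it The bundle $L_\alpha$ satisfies the three conditions (\ref{ruan}). If $X$ is closed and almost complex, then $H^*_{orb}(X,L_\alpha)$ is a graded ring with all six properties of Theorem 2.8.}

\section{Examples}

The first example computes an obstruction space for a nonabelian group. The other two concern Definition 2.6.

\head{Example 5.1}Let $g,h$ generate the quaternion group, acting on $V=\C^2$ with $g^2=h^2=-1$ and $gh=-hg$. Then $N_g=N_h=V$, $C_g=g$ and $C_h=h$. The operator $i(g+h)$ has eigenvalues $\pm\sqrt2$, so $E_{g,h}$ is a line. This agrees with \cite[Example 3]{H}.

\head{Example 5.2 $T^6/\Z_4$}Ruan matches Joyce's desingularizations by inner local systems that do not come from a discrete torsion \cite[Example 5.3]{R}. Let $\kappa$ generate $\Z_4$. Over selected components of the singular locus, $L_{\kappa^a}$ is $\C$ with $\kappa$ acting by $i^a$. Elsewhere $L$ is trivial. Multiplication of complex numbers makes $L$ an inner local system. It is symmetric, because $g$ lies in the centre of $\la g,h\ra$. So all of Theorem 2.8 applies. The proviso about the centre in Definition 2.6 is there to admit this example.

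\head{Example 5.3}Let $\Z_2\times\Z_2$ act on a point. Take $L$ trivial, with its multiplication rescaled by a nonsymmetric $2$-cocycle. Then $H^*_{orb}$ is a noncommutative twisted group algebra in degree zero. Thus the symmetry hypothesis cannot be omitted from Theorem 2.8(4).

If one asks only that the three bundles in (\ref{ruan}) be isomorphic to trivial ones, the theorem can fail for every choice of trivializations. Let $\Lambda$ be a flat line bundle of order $4$ on a closed Riemann surface of genus $2$. Let $\pi:M\to M/\sigma$ be the double cover defined by $\Lambda^2$. The dihedral group $D$ of order $8$ acts on $M$ through $D/\la r\ra=\{1,\sigma\}$, where $r$ has order $4$. Put $X=M/D$. All its degree shifting numbers vanish. The sector of $r$ is $M$ with trivial action of $\Z_4$, and $I$ acts on it by $\sigma$.

Take $L=\pi^*\Lambda$ on this sector, with $r$ acting trivially, and take $L$ trivial elsewhere. Each product in (\ref{ruan}) contains either no factor $\pi^*\Lambda$ or two, so it is trivial. However, every flat trivialization $\theta$ of $\pi^*\Lambda^2$ satisfies $\sigma^*\theta=-\theta$. For $a,b\in H^1(M,\pi^*\Lambda)$, pulling back by $\sigma$ gives
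$$\int_M\theta(a\wedge\sigma^*b)=-\int_M\theta(\sigma^*a\wedge b)=\int_M\theta(b\wedge\sigma^*a).$$
So the pairing is symmetric and nondegenerate on this space, which is nonzero because $\chi(M)=-4$. Properties (2) and (4) would make it skew-symmetric. No product can have both.

\begin{thebibliography}{GGP}
\bibitem[ARZ]{ARZ} A. Adem, Y. Ruan and B. Zhang, A stringy product on twisted orbifold K-theory, arXiv:math/0605534.
\bibitem[A]{A} M. Atiyah, The logarithm of the Dedekind $\eta$-function, Math. Ann. 278 (1987), 335--380.
\bibitem[CH]{CH} B. Chen and S. Hu, A deRham model for Chen--Ruan cohomology ring of abelian orbifolds, Math. Ann. 336 (2006), 51--71.
\bibitem[CR]{CR} W. Chen and Y. Ruan, A new cohomology theory of orbifold, Comm. Math. Phys. 248 (2004), 1--31.
\bibitem[EJK]{EJK} D. Edidin, T. Jarvis and T. Kimura, Logarithmic trace and orbifold products, arXiv:0904.4648.
\bibitem[FW]{FW} E. Falbel and R. Wentworth, Eigenvalues of products of unitary matrices and Lagrangian involutions, arXiv:math/0506100.
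\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, Orbifold cohomology for global quotients, Duke Math. J. 117 (2003), 197--227.
\bibitem[GG]{GG} J.-M. Gambaudo and \'E. Ghys, Braids and signatures, Bull. Soc. Math. France 133 (2005), 541--579.
\bibitem[GGP]{GGP} M. de Gosson, S. de Gosson and P. Piccione, On a product formula for the Conley--Zehnder index of symplectic paths and its applications, Ann. Global Anal. Geom. 34 (2008).
\bibitem[H]{H} R. Hepworth, The age grading and the Chen--Ruan cup product, arXiv:0706.4326.
\bibitem[HW]{HW} J. Hu and B.-L. Wang, Delocalized Chern character for stringy orbifold K-theory, arXiv:1110.0953.
\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann and T. Kimura, Stringy K-theory and the Chern character, Invent. Math. 168 (2007), 23--81.
\bibitem[KPW]{KPW} I. Kim, P. Pansu and X. Wan, Signature for flat unitary bundles over surfaces with boundary, arXiv:2202.06436.
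\bibitem[LU]{LU} E. Lupercio and B. Uribe, Holonomy for gerbes over orbifolds, arXiv:math/0307114.
\bibitem[M]{M} W. Meyer, Die Signatur von Fl\"achenb\"undeln, Math. Ann. 201 (1973), 239--264.
\bibitem[PRY]{PRY} J. Pan, Y. Ruan and X. Yin, Gerbes and twisted orbifold quantum cohomology, arXiv:math/0504369.
\bibitem[Q]{Q} D. Quillen, Elementary proofs of some results of cobordism theory using Steenrod operations, Adv. Math. 7 (1971), 29--56.
\bibitem[R]{R} Y. Ruan, Discrete torsion and twisted orbifold cohomology, arXiv:math/0005299.
\bibitem[TX]{TX} J.-L. Tu and P. Xu, Chern character for twisted K-theory of orbifolds, arXiv:math/0505267.
\bibitem[W]{W} C. T. C. Wall, Non-additivity of the signature, Invent. Math. 7 (1969), 269--274.
\end{thebibliography}

\end{document}
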